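\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ov}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Duality for the Fourier algebra of a groupoid]{A short proof of the
duality theorem for the Fourier algebra of a locally compact groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by an elementary argument that every character of the Fourier algebra
$A(G)$ of a locally compact groupoid $G$ is a point evaluation. This answers a
question of A.~L.~T.~Paterson. It gives a short proof of his duality theorem,
which identifies the bisections of $G$ with the multiplicative module maps on
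$A(G)$, and shows that both hypotheses of that theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

When $G$ is a locally compact abelian group, its Fourier algebra $A(G)$ is a
copy of $L^{1}(\widehat{G})$, and Pontryagin duality says that the characters
of this algebra are the evaluations at points of $G$. Eymard (\cite{eymard})
defined $A(G)$ for every locally compact group and proved that this
description of the characters persists. Herz (\cite{herz}) obtained the
corresponding result for the algebras $A_{p}(G)$.

For groupoids there are several theories. Renault (\cite{ren}) treated measured
groupoids, and Ramsay and Walter (\cite{ramwal}) built a Fourier-Stieltjes
algebra out of Borel positive definite functions. Our concern is with the
continuous theory of Paterson (\cite{pat}). His main result
(\cite[Theorem 5]{pat}) extends Eymard's theorem by identifying the group
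$\Gamma$ of bisections of $G$ with a space $\Phi_{A(G)}$ of multiplicative
$C_{0}(G^{0})$-module maps on $A(G)$. It has two hypotheses: that $G$, together
with its Haar system, is locally a product over the unit space, and that every
point of $G$ lies on a bisection.

Paterson's proof first represents module maps by operators in an algebra
$VN(G)$ acting on a Hilbert module. Translations by bisections are used to show
that the operator in question does not enlarge supports and preserves fiberwise
constancy. Approximations in the local product charts then show that it is a
multiplication operator, and finally that it is the identity. He left open
whether the character space of $A(G)$ is $G$. DeGaetani and Ghandehari
(\cite{dg}) have recently shown that it is when $G$ is \'etale, and they record
the general case as open.

In this paper we prove that the character space of $A(G)$ is always $G$
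(Theorem~\ref{th:char}). Applying this at each unit gives the duality theorem,
with neither of the two hypotheses (Theorem~\ref{th:main}).

The argument runs as follows. By compactness, a character $\chi$ is
concentrated at some point $x$. Because $\chi$ is scalar-valued, the difference
between $\chi$ and evaluation at $x$ is described by a linear map $R$ from
$C_{c}(G)$ into the single Hilbert space $L^{2}(G^{s(x)})$. The function $Rg$
vanishes at almost every $t$ for which $g$ is constant near $xt$. Now cut $g$
into $n$ horizontal slices. Their images under $R$ have norm $O(1/n)$ and
overlap at most two at a time, so that $\norm{Rg}^{2}=O(1/n)$. Hence $R=0$. We
never compare the measures on different fibers by means of charts, and we
translate only by the one element $x$. So there is no need for $VN(G)$ and its
duality theory, for approximate identities, for an action of $\Gamma$, or for
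any local structure of $G$.

The plan of locating $\chi$ at a point and then exploiting local constancy is
that of Eymard and Paterson, and the compactness argument is a standard one for
function algebras. Cutting a function between consecutive levels is a familiar
device in the study of Sobolev inequalities and Dirichlet forms (see, for
example, \cite{bcls}). What we add is the reduction to one fiber and the use of
this device to finish the proof. The definitions and the routine facts in \S 3,
as well as the easy direction of the duality (Proposition~\ref{prop:easy}), come
from \cite{pat}; we include the short verifications. Our proofs do not rely on
any theorem of \cite{pat}, nor on Eymard's theorem.

\section{Preliminaries}

As in \cite{pat}, locally compact spaces are Hausdorff and second countable,
and inner products are conjugate linear in the first variable. For such a space
$X$, the symbols $C_{0}(X)$ and $C_{c}(X)$ have their usual meanings. ``Near
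$x$'' means ``on some neighborhood of $x$''.

We fix a locally compact groupoid $G$ with unit space $G^{0}$ and range and
source maps $r,s$, and we put $G^{u}=r^{-1}(\{u\})$ and $D=C_{0}(G^{0})$. We
also fix a left Haar system $\{\lambda^{u}\}$ (\cite{rg}). Thus $\lambda^{u}$
is a Radon measure on $G$ with support $G^{u}$, the function
$u\mapsto\int f\,d\lambda^{u}$ belongs to $C_{c}(G^{0})$ for each
$f\in C_{c}(G)$, and $t\mapsto xt$ carries $\lambda^{s(x)}$ to
$\lambda^{r(x)}$. The norm of $L^{2}(G^{u})=L^{2}(\lambda^{u})$ is written
$\norm{\cdot}_{u}$. For $f\in C_{c}(G)$, the function $u\mapsto\norm{f}_{u}$ is
continuous, and we set $\norm{f}_{E}=\sup_{u}\norm{f}_{u}$. If $K\subset G$ is
compact, then comparison with a function in $C_{c}(G)$ equal to $1$ on $K$
gives a constant $M_{K}$ such that
\begin{equation}\label{eq:MK}
\norm{f}_{E}\leq M_{K}\norm{f}_{\infty}
\quad\text{for all $f\in C_{c}(G)$ supported in $K$.}
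\end{equation}
The space $C_{c}(G)$ is closed under the involution $f^{*}(x)=\ov{f(x^{-1})}$
and the convolution $g*f(x)=\int g(t)f(t^{-1}x)\,d\lambda^{r(x)}(t)$
(\cite[Ch.~II, \S 1]{rg}).

A {\em bisection} is a subset $a$ of $G$ that both $r$ and $s$ map
homeomorphically onto $G^{0}$. Its point with range $u$ is denoted by $a^{u}$,
and its point with source $u$ by $a_{u}$. The set of bisections is denoted by
$\Gamma$.

The slicing argument described in the Introduction has nothing to do with
groupoids, and we give it here.

\begin{proposition}\label{prop:slice}
Let $p:Y\to X$ be a continuous map of locally compact spaces, $\mu$ a Borel
measure on $Y$, and $R:C_{c}(X)\to L^{2}(\mu)$ a linear map. Suppose that:
\begin{itemize}
\item[(i)] for each compact $K\subset X$, there is an $M$ such that
$\norm{Rg}_{2}\leq M\norm{g}_{\infty}$ for all $g$ supported in $K$;
\item[(ii)] if $g$ is constant on an open set $U\subset X$, then $Rg=0$ almost
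everywhere on $p^{-1}(U)$.
\end{itemize}
Then $R=0$.
\end{proposition}
\begin{proof}
By linearity, it is enough to consider $g\in C_{c}(X)$ with $0\leq g\leq 1$.
Let $K$ be its support and let $M$ be as in (i). For $n\geq 1$ we have
$g=g_{1}+\cdots+g_{n}$, where
\[
g_{j}=\min\Bigl\{\Bigl(g-\frac{j-1}{n}\Bigr)^{+},\ \frac{1}{n}\Bigr\}.
\]
Each $g_{j}$ is supported in $K$, so $\norm{Rg_{j}}_{2}\leq M/n$. Also, $g_{j}$
is constant on each of the open sets $\{g<(j-1)/n\}$ and $\{g>j/n\}$. By (ii),
$Rg_{j}$ vanishes almost everywhere outside the set
$Y_{j}=\{(j-1)/n\leq g\circ p\leq j/n\}$. No point lies in more than two of the
$Y_{j}$. Therefore $|Rg|^{2}\leq 2\sum_{j}|Rg_{j}|^{2}$ almost everywhere, and
\[
\norm{Rg}_{2}^{2}\leq 2\sum_{j=1}^{n}\norm{Rg_{j}}_{2}^{2}\leq\frac{2M^{2}}{n}.
\]
Now let $n\to\infty$.
\end{proof}

\section{The Fourier algebra $A(G)$}

A {\em $G$-Hilbert bundle} is a continuous field $\{H_{u}\}$ of Hilbert spaces
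over $G^{0}$ with unitaries $L_{x}:H_{s(x)}\to H_{r(x)}$ such that
$L_{xy}=L_{x}L_{y}$ and such that, for all bounded continuous sections
$\xi,\eta$, the {\em coefficient}
\[
(\xi,\eta)(x)=\bigl(L_{x}\xi(s(x)),\eta(r(x))\bigr)
\]
is continuous on $G$. The coefficients of all such bundles form the
{\em Fourier-Stieltjes algebra} $B(G)$. The norm $\norm{\phi}$ of $\phi\in B(G)$
is the infimum of $\norm{\xi}\norm{\eta}$ over all expressions
$\phi=(\xi,\eta)$, sections being given the supremum norm. By the
Cauchy-Schwarz inequality, $\norm{\phi}_{\infty}\leq\norm{\phi}$. That $B(G)$ is
a normed algebra under pointwise operations is seen from the identities
\[
(\xi,\eta)(\xi',\eta')=(\xi\otimes\xi',\eta\otimes\eta'),\qquad
(\xi,\eta)+(\xi',\eta')=(\xi\oplus\xi',\eta\oplus\eta').
\]
(For the triangle inequality, rescale so that $\norm{\xi}=\norm{\eta}$ and
$\norm{\xi'}=\norm{\eta'}$.)

The {\em left regular} bundle has fibers $L^{2}(G^{u})$ and action
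$(L_{x}f)(t)=f(x^{-1}t)$, and its continuous structure is generated by
$C_{c}(G)$. For $f,g\in C_{c}(G)$, the coefficient $(f,g)$ equals $g*f^{*}$ and
so lies in $C_{c}(G)$. By left invariance and the definition of the norm,
\begin{equation}\label{eq:coef}
(f,g)(x)=\int\ov{f(t)}\,g(xt)\,d\lambda^{s(x)}(t),\qquad
\norm{(f,g)}\leq\norm{f}_{E}\norm{g}_{E}.
\end{equation}
Let $A_{cf}(G)=\{(f,g):f,g\in C_{c}(G)\}$.

\begin{definition}
The {\em Fourier algebra} $A(G)$ is the closed subalgebra of $B(G)$ generated
by $A_{cf}(G)$.
\end{definition}

Since $\norm{\cdot}_{\infty}\leq\norm{\cdot}$, we have $A(G)\subset C_{0}(G)$.
For $b\in D$ and a function $F$ on $G$, put $bF=(b\circ s)F$ and
$Fb=F\,(b\circ r)$. These actions are bounded on $B(G)$, because
$b(\xi,\eta)=(\ov{b}\xi,\eta)$ and $(\xi,\eta)b=(\xi,b\eta)$. For
$f,g\in C_{c}(G)$ the same identities read
\begin{equation}\label{eq:mod}
b(f,g)=(f\ov{b},g),\qquad (f,g)b=(f,gb).
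\end{equation}
So both actions preserve $A_{cf}(G)$, and hence they preserve $A(G)$.

\begin{proposition}\label{prop:bump}
\begin{itemize}
\item[(i)] If $U\subset G$ is open and $x\in U$, then there is a
$\phi\geq 0$ in $A_{cf}(G)$ that vanishes outside $U$ and has $\phi(x)>0$.
\item[(ii)] A net $x_{i}$ converges to $x$ in $G$ if and only if
$\phi(x_{i})\to\phi(x)$ for all $\phi\in A(G)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Choose open subsets $V\ni x$ and $W\ni s(x)$ of $G$ with
$VW^{-1}\subset U$. Take non-negative $g\in C_{c}(V)$ and $f\in C_{c}(W)$ with
$g(x)>0$ and $f(s(x))>0$. By (\ref{eq:coef}), $\phi=(f,g)$ is non-negative and
vanishes outside $VW^{-1}$. The integrand defining $\phi(x)$ is positive at
$t=s(x)$, a point of the support of $\lambda^{s(x)}$, so $\phi(x)>0$.

(ii) The functions in $A(G)$ are continuous. Conversely, if
$\phi(x_{i})\to\phi(x)$ for the function $\phi$ of (i), then $x_{i}\in U$
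eventually.
\end{proof}

Two more spaces are needed, though only in order to state the duality theorem
in its original form. The first is the Hilbert $D$-module $E^{2}$ of continuous
sections of the left regular bundle that vanish at infinity, with inner product
$\langle k,g\rangle(u)=\int\ov{k}g\,d\lambda^{u}$. The {\em compact} maps from
$E^{2}$ to $D$ are those in the closed linear span of the maps
$g\mapsto h\langle k,g\rangle$, where $h\in D$ and $k\in E^{2}$.

The second is the space $\mathcal{A}(G)$ of sums $\phi=\sum_{n}(f_{n},g_{n})$
with $f_{n},g_{n}\in C_{c}(G)$ and
$\sum_{n}\norm{f_{n}}_{E}\norm{g_{n}}_{E}<\infty$. Its norm $\norm{\phi}_{1}$
is the infimum of the latter sums. After rescaling so that
$\norm{f_{n}}_{E}=\norm{g_{n}}_{E}$, such a series and each of its tails is a
coefficient $(\bigoplus f_{n},\bigoplus g_{n})$ of a countable direct sum of
left regular bundles. It follows that $\norm{\phi}\leq\norm{\phi}_{1}$ and that
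the series converges in $B(G)$. So $\mathcal{A}(G)\subset A(G)$.

\section{Duality for $A(G)$}

By a {\em character} of $A(G)$ we mean a non-zero, bounded, multiplicative
linear functional. (Boundedness is automatic, since $A(G)$ is complete by
\cite[Theorem 2]{pat}, but we will not use this.) The character space is given
the weak$^{*}$ topology.

\begin{theorem}\label{th:char}
Every character of $A(G)$ is evaluation at a unique point of $G$, and this
correspondence is a homeomorphism between the character space and $G$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:bump}, evaluation embeds $G$ homeomorphically in the
character space. Let $\chi$ be any character. Since $A_{cf}(G)$ generates
$A(G)$, we can fix $\psi\in A_{cf}(G)$ with $\chi(\psi)\neq 0$.

We first claim that there is an $x\in G$ such that
\begin{equation}\label{eq:local}
\chi(\phi)=0\quad\text{whenever $\phi\in A(G)$ vanishes near $x$.}
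\end{equation}
If not, the compact support of $\psi$ is covered by open sets
$U_{1},\ldots,U_{m}$ for which there are $\phi_{i}\in A(G)$ vanishing on
$U_{i}$ with $\chi(\phi_{i})\neq 0$. Then $\psi\phi_{1}\cdots\phi_{m}=0$ while
$\chi(\psi\phi_{1}\cdots\phi_{m})\neq 0$, which is absurd. Fix $x$ as in
(\ref{eq:local}), and let $v=s(x)$.

Next we pass to the fiber $G^{v}$. Let $f,g\in C_{c}(G)$, and let $b\in D$
satisfy $0\leq b\leq 1$ and $b=1$ near $v$. By (\ref{eq:mod}), the functions
$(f,g)$ and $(fb,g)$ agree near $x$. So (\ref{eq:local}) and (\ref{eq:coef})
give $|\chi((f,g))|\leq\norm{\chi}\norm{fb}_{E}\norm{g}_{E}$. As the support of
$b$ shrinks to $v$, we have $\norm{fb}_{E}\to\norm{f}_{v}$, by the continuity
of $u\mapsto\norm{f}_{u}$. Hence
\[
|\chi((f,g))|\leq\norm{\chi}\norm{f}_{v}\norm{g}_{E}.
\]
Since $C_{c}(G)$ is dense in $L^{2}(\lambda^{v})$, the Riesz representation
theorem gives a linear map $T:C_{c}(G)\to L^{2}(G^{v})$ with
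\begin{equation}\label{eq:T}
\chi((f,g))=\int\ov{f}\,Tg\,d\lambda^{v},\qquad
\norm{Tg}_{v}\leq\norm{\chi}\norm{g}_{E}.
\end{equation}

We can now strengthen (\ref{eq:local}): for every $b\in D$,
\begin{equation}\label{eq:const}
\chi(\phi)=\phi(x)\quad\text{whenever $\phi\in A(G)$ equals $b\circ s$ near $x$.}
\end{equation}
Indeed, $f\ov{b}=\ov{b(v)}f$ on $G^{v}$ for all $f$, so (\ref{eq:mod}) and
(\ref{eq:T}) give $\chi(b\psi)=b(v)\chi(\psi)$. Since $\phi\psi-b\psi$ vanishes
near $x$, we get $\chi(\phi)\chi(\psi)=b(v)\chi(\psi)$. Thus
$\chi(\phi)=b(v)=\phi(x)$.

Finally, define $p:G^{v}\to G$ by $p(t)=xt$, and put $Rg=Tg-g\circ p$. By
(\ref{eq:coef}) and (\ref{eq:T}),
\begin{equation}\label{eq:R}
\chi((f,g))-(f,g)(x)=\int\ov{f}\,Rg\,d\lambda^{v}.
\end{equation}
We check the two conditions of Proposition~\ref{prop:slice}. By left
invariance, $\norm{g\circ p}_{v}=\norm{g}_{r(x)}$. So
$\norm{Rg}_{v}\leq(\norm{\chi}+1)\norm{g}_{E}$, and (i) follows from
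(\ref{eq:MK}). For (ii), suppose that $g$ has the constant value $c$ on an open
set $U$, and let $t\in p^{-1}(U)$. Choose open subsets $V\ni x$ and $W\ni t$ of
$G$ with $VW\subset U$. For $f\in C_{c}(W)$, formula (\ref{eq:coef}) gives
\[
(f,g)(y)=c\int\ov{f}\,d\lambda^{s(y)}\qquad(y\in V).
\]
So (\ref{eq:const}) applies to $(f,g)$, with $b(u)=c\int\ov{f}\,d\lambda^{u}$,
and both sides of (\ref{eq:R}) vanish. As $f\in C_{c}(W)$ was arbitrary, $Rg=0$
almost everywhere on $W\cap G^{v}$. Countably many such sets $W$ cover
$p^{-1}(U)$, and (ii) follows.

Therefore $R=0$. By (\ref{eq:R}), the character $\chi$ agrees with evaluation
at $x$ on $A_{cf}(G)$, and hence on all of $A(G)$.
\end{proof}

We turn to module maps. The following is Paterson's definition
(\cite[\S 6]{pat}), with its notation written out.

\begin{definition}
The set $\Phi_{A(G)}$ of {\em multiplicative module maps} consists of the pairs
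$(\alpha,\beta)$ of bounded linear maps from $A(G)$ to $D$ such that:
\begin{itemize}
\item[(i)] $\alpha(\phi b)=\alpha(\phi)b$ and $\beta(b\phi)=b\beta(\phi)$ for
$\phi\in A(G)$ and $b\in D$;
\item[(ii)] for each $u\in G^{0}$, there is a $\phi$ with
$\alpha(\phi)(u)\neq 0$;
\item[(iii)] for some homeomorphism $J$ of $G^{0}$, we have
$\beta(\phi)\circ J=\alpha(\phi)$ for all $\phi$;
\item[(iv)] $\alpha$ is $\norm{\cdot}_{1}$-bounded on $\mathcal{A}(G)$, and for
each $f\in C_{c}(G)$, the map $g\mapsto\alpha(g*f)$ on $C_{c}(G)$ extends to a
compact map from $E^{2}$ to $D$;
\item[(v)] $\alpha$ is multiplicative.
\end{itemize}
\end{definition}

For $a\in\Gamma$, put $\alpha^{a}(\phi)(u)=\phi(a^{u})$ and
$\beta_{a}(\phi)(u)=\phi(a_{u})$.

\begin{proposition}\label{prop:easy}
If $a\in\Gamma$, then $(\alpha^{a},\beta_{a})\in\Phi_{A(G)}$.
\end{proposition}
\begin{proof}
Let $\phi\in A(G)$ and $\epsilon>0$. The function $\alpha^{a}(\phi)$ is
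continuous, and has modulus less than $\epsilon$ outside the compact set
$r(\{|\phi|\geq\epsilon\})$. So it belongs to $D$, as does $\beta_{a}(\phi)$ by
the same argument with $s$. Boundedness on $A(G)$ and on $\mathcal{A}(G)$
follows from $\norm{\cdot}_{\infty}\leq\norm{\cdot}\leq\norm{\cdot}_{1}$.
Conditions (i) and (v) are immediate, (ii) follows from
Proposition~\ref{prop:bump}, and (iii) holds with $J(u)=s(a^{u})$.

For (iv), let $f\in C_{c}(G)$ and put $k(t)=\ov{f(t^{-1}a^{r(t)})}$. If
$w=t^{-1}a^{r(t)}$, then $t=a_{s(w)}w^{-1}$. So the continuous function $k$
vanishes outside the image of the support of $f$ under the continuous map
$w\mapsto a_{s(w)}w^{-1}$, and $k\in C_{c}(G)$. Choose $h\in D$ equal to $1$ on
the image under $r$ of the support of $k$. Then
$\alpha^{a}(g*f)=\langle k,g\rangle=h\langle k,g\rangle$ for all
$g\in C_{c}(G)$.
\end{proof}

The {\em pointwise topology} on $\Gamma$ is the weakest one for which the maps
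$a\mapsto a^{u}$ and $a\mapsto a_{u}$ are continuous for all $u\in G^{0}$. The
{\em pointwise topology} on $\Phi_{A(G)}$ is the weakest one for which
$\alpha(\phi)(u)$ and $\beta(\phi)(u)$ are continuous functions of
$(\alpha,\beta)$ for all $\phi$ and $u$. We can now prove
\cite[Theorem 5]{pat}, without its two hypotheses.

\begin{theorem}\label{th:main}
For every locally compact groupoid $G$ with a left Haar system, the map
$\zeta:a\mapsto(\alpha^{a},\beta_{a})$ is a homeomorphism from $\Gamma$ onto
$\Phi_{A(G)}$ for the pointwise topologies.
\end{theorem}
\begin{proof}
Let $(\alpha,\beta)\in\Phi_{A(G)}$. For each $u\in G^{0}$, conditions (ii) and
(v) say that $\phi\mapsto\alpha(\phi)(u)$ is a character. By
Theorem~\ref{th:char} and (iii), there is a point $\gamma(u)\in G$ with
\begin{equation}\label{eq:gamma}
\alpha(\phi)(u)=\beta(\phi)(Ju)=\phi(\gamma(u))\qquad(\phi\in A(G)).
\end{equation}
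Each $\phi\circ\gamma=\alpha(\phi)$ is continuous, so $\gamma$ is continuous by
Proposition~\ref{prop:bump}. Given $u$, choose $\phi$ with
$\phi(\gamma(u))\neq 0$, and apply (\ref{eq:gamma}) and (i) to $\phi b$ and
$b\phi$. This gives $b(r(\gamma(u)))=b(u)$ and $b(s(\gamma(u)))=b(Ju)$ for all
$b\in D$. Hence
\[
r(\gamma(u))=u,\qquad s(\gamma(u))=Ju.
\]
Put $a=\gamma(G^{0})$. Then $r|_{a}$ is a homeomorphism onto $G^{0}$, with
inverse $\gamma$, and $s|_{a}=J\circ r|_{a}$ is also a homeomorphism onto
$G^{0}$. Thus $a\in\Gamma$ and $a^{u}=\gamma(u)=a_{Ju}$. Now (\ref{eq:gamma})
says that $(\alpha,\beta)=\zeta(a)$. Together with
Proposition~\ref{prop:easy}, this shows that $\zeta(\Gamma)=\Phi_{A(G)}$.

By Proposition~\ref{prop:bump}, $A(G)$ separates the points of $G$, so $\zeta$
is one-to-one. A net $\zeta(a_{i})$ converges to $\zeta(a)$ exactly when
$\phi((a_{i})^{u})\to\phi(a^{u})$ and $\phi((a_{i})_{u})\to\phi(a_{u})$ for all
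$\phi$ and $u$. By the same proposition, this happens exactly when
$a_{i}\to a$ in $\Gamma$.
\end{proof}

Condition (iv) was not used in showing that $\zeta$ is onto. It is therefore a
consequence of the other four conditions.

Theorem~\ref{th:char} also settles the one-sided version of the problem, posed
in \cite[\S 6]{pat}. Form a space $H$ by adjoining to $G$, for each unit $u$, a
point $\infty^{u}$ with $r(\infty^{u})=u$. A basis for its topology consists of
the open subsets of $G$ and the sets $r^{-1}(W)\setminus C$, with
$W\subset G^{0}$ open and $C\subset G$ compact. Functions in $C_{0}(G)$ extend
continuously to $H$ by zero.

\begin{corollary}\label{cor:H}
The bounded, multiplicative, linear right $D$-module maps $\alpha:A(G)\to D$
are precisely the maps $\phi\mapsto\phi\circ\gamma$, where $\gamma$ is a
continuous section of $r:H\to G^{0}$.
\end{corollary}
\begin{proof}
Each continuous section gives such a map, as in the first paragraph of the
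proof of Proposition~\ref{prop:easy}. Conversely, let $\alpha$ be given. If
$\phi\mapsto\alpha(\phi)(u)$ is zero, put $\gamma(u)=\infty^{u}$. Otherwise, as
in the preceding proof, this functional is evaluation at a point
$\gamma(u)\in G^{u}$. Then $\alpha(\phi)=\phi\circ\gamma$, and it remains to
show that $\gamma$ is continuous.

If $\gamma(u)$ lies in an open set $U\subset G$, take $\phi$ as in
Proposition~\ref{prop:bump}(i) for the point $\gamma(u)$. Then $\gamma$ maps
the neighborhood $\{\alpha(\phi)\neq 0\}$ of $u$ into $U$. If
$\gamma(u)\in r^{-1}(W)\setminus C$, then by compactness some finite linear
combination $\phi$ of such functions has $\phi\geq 1$ on $C$ and
$\phi(\gamma(u))=0$. Then $\gamma$ maps the neighborhood
$W\cap\{|\alpha(\phi)|<1\}$ of $u$ into $r^{-1}(W)\setminus C$.
\end{proof}

\section*{Some open problems}

Theorem~\ref{th:char} and Corollary~\ref{cor:H} give positive answers to the
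second and third problems listed at the end of \cite{pat}. Our method does not
address the following questions, which are drawn from the rest of that list.
\begin{itemize}
\item[(i)] Does $\mathcal{A}(G)$ always exhaust $A(G)$?
\item[(ii)] For which $G$ does the norm of $B(G)$ agree with the completely
bounded norm of its multiplier action on $C^{*}(G)$?
\item[(iii)] Does amenability of $G$ give $A(G)$ a bounded approximate
identity? (See \cite{dg} for the case of HLS groupoids.)
\end{itemize}

\end{document}
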